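\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{redrule}{Rule}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pname}[1]{\textnormal{\textsc{#1}}}
\newcommand{\TE}{\pname{Threshold Editing}}
\newcommand{\TC}{\pname{Threshold Completion}}
\newcommand{\TD}{\pname{Threshold Deletion}}
\newcommand{\CE}{\pname{Chain Editing}}
\newcommand{\CC}{\pname{Chain Completion}}
\newcommand{\CD}{\pname{Chain Deletion}}
\newcommand{\BCE}{\pname{Bipartite Chain Editing}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{A Sharper Threshold of Intractability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problems of turning a graph into a threshold graph or a chain
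graph by at most $k$ edge modifications. Drange, Dregi, Lokshtanov and Sullivan
(ESA 2015) gave kernels with $O(k^2)$ vertices and algorithms with running time
$2^{O(\sqrt k\log k)}+\poly(n)$. We give kernels with $O(k)$ vertices for the
editing, completion and deletion variants of both problems. We solve \TE{} and
\CE{} in time $2^{O(\sqrt{k\log k})}+\poly(n)$, and \TC{}, \TD{} and \CC{} in
time $2^{O(\sqrt k)}+\poly(n)$. For editing, the remaining factor
$\sqrt{\log k}$ is tied to satisfiability: a formula with $m$ variables and $m$
clauses of any width reduces to instances with $k=O(m^2/\log m)$. Every
asymptotic improvement of our exponent therefore contains a subexponential
algorithm for satisfiability.
\end{abstract}

\section{Introduction}

We consider the task of changing few adjacencies in a graph so that it becomes
a threshold graph or a chain graph. A \emph{threshold graph} is one that can be
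dismantled by removing an isolated or a universal vertex at each step. A
\emph{chain graph} is a bipartite graph in which the neighborhoods on one side
are linearly ordered by inclusion.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l X|}
\hline
\multicolumn{2}{|l|}{\TE}\\
\textbf{Input:} & A graph $G=(V,E)$ on $n$ vertices and an integer $k\ge0$\\
\textbf{Question:} & Can $G$ be made a threshold graph by at most $k$ edge
additions and deletions?\\
\hline
\end{tabularx}
\medskip

\noindent
\CE{} asks the same for chain graphs, with no bipartition prescribed. The
\emph{completion} variants permit only additions, and the \emph{deletion}
variants only deletions.

Drange, Dregi, Lokshtanov and Sullivan~\cite{DDLS} proved that both editing
problems are NP-complete. For all six problems they obtained kernels with
$O(k^2)$ vertices and running time $2^{O(\sqrt k\log k)}+\poly(n)$; for
completion this exponent goes back to~\cite{FV,DFPV}. These are the bounds
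recorded in the survey~\cite{survey}, and we know of no later improvement. The
reduction in~\cite{DDLS} turns a formula of size $m$ into an instance with
$k=O(m^2)$. Under the Exponential Time Hypothesis (ETH), this placed the best
exponent for editing between $\sqrt k$ and $\sqrt k\log k$. We move both ends
to $\sqrt{k\log k}$, starting with the reduction.

\begin{theorem}\label{thm:hard}
Given a CNF formula with at most $m$ variables and at most $m$ clauses, of any
width, one can list in time $2^{O(m^{3/4}\log m)}$ instances of \TE{} with
$\poly(m)$ vertices and $k=O(m^2/\log m)$, such that the formula is satisfiable
if and only if the list contains a yes-instance. The same holds for \CE{}.
\end{theorem}

An algorithm with exponent $o(\sqrt{k\log k})$ would thus decide these formulas
in time $2^{o(m)}$, contrary to ETH. Two recent preprints, however, refute
ETH~\cite{Claude,OpenAI}, so Theorem~\ref{thm:hard} is best read as a transfer
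of running times. The bound of~\cite{Claude} for 3-CNF formulas with $m$
clauses is $2^{O(m/\sqrt{\log m})}$. For unbounded width, the best bound we know
is $2^{O(m\sqrt{\log\log m}/(\log m)^{1/4})}$, which follows from the new
algorithms by~\cite[Theorem~1.8]{Kundu}. By Theorem~\ref{thm:hard}, a
$2^{O(\sqrt k)}\poly(n)$ algorithm for \TE{} would give
$2^{O(m/\sqrt{\log m})}$ for all widths, matching the first bound and beating
the second. None of our proofs uses these preprints.

Our main algorithm meets the reduction.

\begin{theorem}\label{thm:edit}
\TE{}, \CE{} and \CD{} can be solved in time $2^{O(\sqrt{k\log k})}+\poly(n)$.
\end{theorem}

For the other three problems the logarithm disappears altogether.

\begin{theorem}\label{thm:comp}
\TC{}, \TD{} and \CC{} can be solved in time $2^{O(\sqrt k)}+\poly(n)$.
\end{theorem}

All our algorithms are deterministic, and they begin with a kernelization.

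\begin{theorem}\label{thm:kernel}
Each of the six problems admits a kernel with at most $126k+4$ vertices.
\end{theorem}

The proof also gives a linear vertex kernel for \pname{Feedback Arc Set} in
bipartite tournaments (Corollary~\ref{cor:fas}), for which quadratic kernels
were known~\cite{PPT,XG}.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple, and neighborhoods refer to the input graph $G$
unless a subscript says otherwise. We write $N(X)=\bigcup_{v\in X}N(v)$, a set
that may meet $X$, and $X-v=X\setminus\{v\}$. Prefixes of a sequence may be
empty, and are often viewed as sets. Logarithms are binary.

A pair of vertices is \emph{permitted} if the variant at hand allows it to be
edited. A \emph{solution} is a graph $H$ in the target class that differs from
$G$ in at most $k$ pairs, all permitted. A vertex is \emph{touched} if it lies
in one of these pairs. At most $2k$ vertices are touched.

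\paragraph{Threshold and chain graphs.}
A \emph{nested partition} of a threshold graph is a partition $(C,I)$ of its
vertices such that $C$ is a clique, $I$ is independent, and the neighborhoods
of the vertices of $I$ are linearly ordered by inclusion. For a chain graph the
definition is the same, except that $C$ is independent. The existence of such a
partition characterizes each class~\cite{MP}. The sets $N_H(v)\cap I$ for
$v\in C$ are then nested too. Hence $(I,C)$ is a nested partition of $H$ if $H$
is a chain graph, and of the complement $\overline H$ if $H$ is a threshold
graph. In particular, complementation exchanges \TC{} and \TD{}. Both classes
are closed under taking induced subgraphs.

\paragraph{Prescribed sides.}
In \BCE{} the input is a bipartite graph with sides $A$ and $B$. Only pairs
between the sides may be edited, and the goal is a chain graph. Completion and
deletion variants are defined as before. The next lemma uses the padding idea
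of~\cite{DDLS}.

\begin{lemma}\label{lem:sides}
\BCE{} reduces in polynomial time to \TE{} and to \CE{}, with the same $k$ and
$4k+4$ new vertices. The same holds for completion and for deletion.
\end{lemma}
\begin{proof}
Add sets $A^+$ and $B^+$ of $2k+2$ vertices each, and join $B^+$ to all of
$A\cup A^+$. For the threshold problem make $A\cup A^+$ a clique. For the chain
problem join $A^+$ to all of $B$. A solution of the bipartite instance leaves
the neighborhoods of $B\cup B^+$ nested, so it solves the new instance.

Conversely, let $H$ solve the new instance. It has a nested partition $(C,I)$
with an untouched vertex of $B^+$ in $I$. For threshold graphs this holds
because two untouched vertices of $B^+$ are non-adjacent, and for chain graphs
we may swap the sides. Hence $A\cup A^+\subseteq C$. An untouched vertex of
$A^+$ now shows that $B\subseteq I$. So the edges of $H$ between $A$ and $B$
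form a chain graph.
\end{proof}

\section{Hardness}\label{sec:hard}

By Lemma~\ref{lem:sides} it suffices to prove Theorem~\ref{thm:hard} for
\BCE{}. We call the vertices on one side \emph{columns} and those on the other
side \emph{rows}. A row is a vector with entry $+1$ at its neighbors and $-1$
elsewhere. Given an order of the columns, the \emph{gain} of a row is its
largest prefix sum, and its \emph{cost} is its number of $+1$ entries minus its
gain. The cost is the least number of edits that make its neighborhood a
prefix. So the optimum is the minimum total cost over all orders.

A column of \emph{weight} $c$ stands for $c$ columns that agree in every row.
Some optimal order keeps them consecutive, since in a solution all of them can
be given the neighborhood of the one with fewest edits. We therefore treat them
as one column with entries $\pm c$.

The reduction of~\cite{DDLS} stores one variable in a constant number of
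columns. We store $\Omega(\log m)$ variables in the position of two columns.
Encoding a group of variables by a position is a familiar
device~\cite{LMS}. The difficulty here is to construct rows that force the
columns into a usable shape while favoring no encoded assignment.

\subsection{The Block Gadget}

A \emph{block} of size $s$ has $s-1$ \emph{anchors} $a_1,\dots,a_{s-1}$, which
are columns of weight $18$. It also has $s$ \emph{tokens}, each token $x$ being
a pair $x',x''$ of columns of weight $1$. Its total weight is at most
$\omega=20s$. In any order of the block, the anchors separate $s$ \emph{slots},
numbered $0,\dots,s-1$ from the left. An order is \emph{spread} if the anchors
appear as $a_1,\dots,a_{s-1}$ and each slot consists of the two columns of one
token. It is \emph{valid} if, in addition, $x'$ precedes $x''$ for every $x$.

Let $0\le i<s$, and let $\chi$ assign a sign $\pm1$ to each token. The row
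$r_{i,\chi}$ is positive on $a_1,\dots,a_i$, is negative on the other anchors,
and has entry $\chi(x)$ on both columns of $x$. Consider a spread order with
token $x_j$ in slot $j$. Every prefix of $r_{i,\chi}$ that ends outside slot
$i$ falls at least $16$ short of the best prefix that ends in slot $i$. The
gain is therefore
\begin{equation}\label{eq:gain}
18i+2\sum_{j<i}\chi(x_j)+\max\{0,2\chi(x_i)\}.
\end{equation}
For an order $\pi$, let $\Gamma(\pi)$ be the expected total gain of
$r_{0,\chi},\dots,r_{s-1,\chi}$ for uniformly random $\chi$.
By~\eqref{eq:gain}, every spread order has value $\Gamma^*=18\binom s2+s$.

\begin{lemma}\label{lem:spread}
If $\pi$ is not spread, then $\Gamma(\pi)\le\Gamma^*-1/8$.
\end{lemma}
\begin{proof}
Suppose first that the two columns of each token are consecutive. We show that
then $\Gamma(\pi)\le\Gamma^*-1/4$. Let slot $j$ contain $q_j$ tokens, and put
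$\Delta=\sum_j\max\{0,q_j-1\}$. Sorting the anchors among their own positions
decreases no prefix sum of any row $r_{i,\chi}$.

If $\Delta=0$, sorting gives a spread order, so for some $i$ the first $i$
anchors of $\pi$ do not form the set $\{a_1,\dots,a_i\}$. The prefixes of
$r_{i,\chi}$ that end in slot $i$ are then at least $36$ below their values
after sorting. All other prefixes are at least $16$ below~\eqref{eq:gain}.
Hence $\Gamma(\pi)\le\Gamma^*-16$.

If $\Delta\ge1$, we may assume that the anchors are sorted. Halve all entries,
so that a token is a single step $\pm1$ and an anchor is a step $\pm9$. In
$r_{i,\chi}$, the sum of the entries before slot $i$ has expectation $9i$. The
gain exceeds this sum by at most $M_i+Y_i+Y'_i$. Here $M_i$ is the largest
prefix sum within slot $i$, $Y_i$ is the largest sum of a stretch that starts
just after slot $i$, and $Y'_i$ is the largest negated sum of a stretch that
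ends just before it. Stretches may be empty.

The first token of a slot raises $M_i$ by $1/2$ in expectation. A later token
raises it by $1$ only if both it and its predecessor are positive. Thus
$\sum_i\Ex M_i\le s/2-\Delta/4$.

To bound $Y_i$ we use Kingman's second moment argument for
queues~\cite{Kingman}. All anchors after slot $i$ have value $-9$. Delete the
first token of every nonempty slot and give all anchors value $-8$. This can
only increase the $Y_i$, and it leaves $\Delta$ tokens. Scan the sequence from
right to left, and let $Y$ be the largest sum of a stretch that starts at the
current point; initially $Y=0$. A token replaces $Y$ by $\max\{0,Y+\xi\}$ with
$\xi=\pm1$ independent of $Y$, which raises $\Ex Y^2$ by at most $1$. The
anchor after slot $i$ replaces $Y$ by $Y_i=\max\{0,Y-8\}$, which lowers $Y^2$
by at least $16Y_i$. Hence $\sum_i\Ex Y_i\le\Delta/16$, and symmetrically
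$\sum_i\Ex Y'_i\le\Delta/16$. Undoing the halving gives
$\Gamma(\pi)\le\Gamma^*-\Delta/4$.

Now let $\pi$ be an arbitrary order that is not spread. For each token
independently, choose one of its two columns at random and move the other next
to it. Call the result $\pi'$. For any row $r_{i,\chi}$ and any cut point of
$\pi$, the expected sum to the left of that point is unchanged. So
$\Gamma(\pi)\le\Ex\,\Gamma(\pi')$. If some token has its columns in different
slots, then, given the other choices, at most one of its two choices makes
$\pi'$ spread. If no token does, $\pi'$ is never spread. So $\pi'$ fails to be
spread with probability at least $1/2$, and the first part of the proof gives
the lemma.
\end{proof}

\begin{lemma}\label{lem:guard}
In time $2^{O(s^7)}$ one can construct $O(s^9)$ \emph{guard rows} whose total
gain is the same for all valid orders of the block and smaller for all other
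orders.
\end{lemma}
\begin{proof}
Draw $\chi_1,\dots,\chi_h$ independently, and take the rows $r_{i,\chi_j}$ and
$r_{i,-\chi_j}$ for all $i$ and $j$. By~\eqref{eq:gain}, their total gain in a
spread order is exactly $2h\Gamma^*$. In a fixed order $\pi$ that is not
spread, the total gain is twice a sum of $h$ independent variables with values
in $[0,20s^2]$ and mean $\Gamma(\pi)$. By Lemma~\ref{lem:spread} and
Hoeffding's inequality, it reaches $2h\Gamma^*$ with probability at most
$\exp(-\Omega(h/s^4))$. There are fewer than $(3s)!$ orders. So for some
$h=O(s^6)$ there is a choice of the $\chi_j$ for which every order that is not
spread has total gain at most $2h\Gamma^*-1$. We find one by exhaustive search
and take $20s^2+1$ copies of each of its rows.

For each $i$, add one row that agrees with $r_{i,\chi}$ on the anchors and has
entries $+1,-1$ on every token $x',x''$. These $s$ rows gain between $0$ and
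$20s^2$ in total, so every spread order still beats every other order. In a
spread order the $i$th new row gains $18i+1$ if the token in slot $i$ appears
as $x',x''$, and $18i$ otherwise.
\end{proof}

\subsection{Construction}

\paragraph{Preprocessing.}
We may assume that $m$ is large and that no clause mentions a variable twice.
Let $w=\lceil m^{1/4}\rceil$. Following Schuler~\cite{Schuler}, while some
clause has more than $w$ literals, we choose $w$ of them and branch: either the
clause is replaced by these literals, or all of them are set to false. A branch
makes at most $m$ steps of the first kind and $m/w$ of the second, so there are
$2^{O(m^{3/4}\log m)}$ branches. In each, only $O(m^{3/4})$ variables occur
more than $\sqrt m$ times, and we try all their values. We discard the formulas
that have an empty clause. It remains to encode a formula $\varphi$ in which
each variable occurs at most $\sqrt m$ times and shares a clause with
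$O(m^{3/4})$ other variables.

\paragraph{Storing variables.}
Choose a prime $p=\Theta(m^{1/100})$, and put $s=2p^2+3$ and
$g=\lfloor\log p\rfloor$. In a block of size $s$, identify the \emph{data
slots} $2,4,\dots,2p^2$ with the points of $\mathbb F_p^2$. For each
$d\in\mathbb F_p$, declare $\lfloor p/2\rfloor$ tokens to be \emph{data tokens
of slope $d$}. Each data token stores up to $g$ variables. Fix a surjection
$\sigma\colon\mathbb F_p\to\{0,1\}^g$. A token of slope $d$ in the data slot
$(a,b)$ gives its variables the values $\sigma(b-da)$.

A block can store $\kappa=p\lfloor p/2\rfloor g=\Theta(s\log m)$ variables. We
distribute the variables of $\varphi$ greedily, putting each into a block that
is not full and holds no variable sharing a clause with it. This uses
$L\le m/\kappa+O(m^{3/4})=O(m/\kappa)$ blocks, and every clause has at most one
variable in each block.

\paragraph{Columns and rows.}
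Each block gets a left and a right \emph{spacer}, both columns of weight
$\omega$. We list the blocks in a fixed order, each between its two spacers,
and call the resulting $3L$ parts \emph{segments}. There are three kinds of
rows.
\begin{enumerate}
\item For each boundary between consecutive segments, there are $k+1$ rows that
are positive before it and negative after it. The budget $k$ is fixed below.
\item For each block there are $\lambda=\kappa\lceil\sqrt m\rceil\omega+1$
copies of each guard row, extended to be positive on earlier segments and
negative on later ones.
\item Each clause has one row. Call a block \emph{relevant} if it stores a
variable of the clause. On an irrelevant block, the spacers get
$-\omega,+\omega$, the anchors get alternating signs, and every token gets
$-1,+1$. On a relevant block, the spacers get $+\omega,-\omega$, the token $x$
that stores the variable gets $+1,-1$, and all other tokens get $-1,+1$. Call a
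data slot \emph{satisfying} if placing $x$ there makes the literal true. Put
$\eta(j)=36$ for satisfying slots, $\eta(j)=18$ for odd $j$, and $\eta(j)=0$
otherwise. The anchor $a_j$ gets $\eta(j)-\eta(j-1)=\pm18$.
\end{enumerate}
We let $k$ be the total cost of the rows of the second kind when the segments
are in order and all blocks are valid, plus, for every clause row, its number
of $+1$ entries minus $\omega+37$.

\subsection{Proof of Correctness}

\begin{lemma}\label{lem:correct}
The constructed instance is a yes-instance if and only if $\varphi$ is
satisfiable.
\end{lemma}
\begin{proof}
The rows of the first kind cost nothing if the segments are in order, and more
than $k$ otherwise. So we only consider orders that respect the segments. A
guard row then has the same cost as on its own block alone.

A clause row sums to zero on each block, and its prefix sums are at most $0$ on
an irrelevant block and its spacers. Its gain is thus $\omega$ plus the largest
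prefix sum within a relevant block. Reordering one block affects at most
$\kappa\sqrt m$ clause rows, each by at most $\omega$. By the choice of
$\lambda$ and Lemma~\ref{lem:guard}, making an invalid block valid lowers the
total cost. So we may assume that all blocks are valid.

In a valid relevant block, the largest prefix sum is $37$ if $x$ is in a
satisfying slot. Otherwise it is $36$, since a satisfying slot exists. The
total cost is therefore at most $k$ exactly when every clause has a literal
whose token is in a satisfying slot. In that case the tokens in data slots
define a partial assignment that satisfies $\varphi$.

Conversely, take a satisfying assignment. For each data token of slope $d$,
there is a line of slope $d$ all of whose points encode the required values. We
need distinct points on these lines. Any $j$ data tokens of a block have $r$
distinct slopes, where $2j/p\le r\le p$. Their lines cover at least
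$rp-\binom r2\ge rp/2\ge j$ points, so Hall's theorem applies. The remaining
tokens fill the remaining slots, and the resulting order has cost $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The columns have total weight at most $3\omega L=O(m/\log m)$, so the clause
rows contribute $O(m^2/\log m)$ to $k$. The guard rows contribute
$O(Ls^9\lambda\omega)=O(m^{3/2}s^{11})=O(m^{1.72})$. The instance has
$\poly(m)$ vertices, and Lemma~\ref{lem:guard} takes time $2^{O(m^{0.14})}$.
Lemmata~\ref{lem:correct} and~\ref{lem:sides} finish the proof.
\end{proof}

\section{Linear Kernels for Threshold and Chain Graphs}\label{sec:kernel}

\subsection{Outline of the Kernelization Algorithm}

Like the kernel of~\cite{DDLS}, ours repeatedly deletes an irrelevant vertex.
Like the linear kernel of Bessy et al.~\cite{Bessy} for tournaments, it is
guided by an approximate solution. Vertices that the approximation leaves alone
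will be called barriers. If a solution edits a run of consecutive barriers, we
reset the corresponding part of it to the approximation. We then pay for the
errors of the approximation in that part, and recover the edits at the
barriers. A counting argument finds a barrier around which this exchange never
loses. The argument is the same for all six problems.

\subsection{Obtaining Structure}

We need an approximation only when the sides are prescribed. The next proof
combines conflict packing~\cite{PPT} with ordering by the number of
wins~\cite{CFR}. For related approximation results
see~\cite{AM,Babu}.

\begin{lemma}\label{lem:approx}
For \BCE{} and its completion and deletion variants, a permitted editing set of
at most $12$ times the minimum size can be found in polynomial time.
\end{lemma}
\begin{proof}
Deletion reduces to completion by complementing the pairs between the sides, so
consider editing or completion, with sides $U$ and $W$. A \emph{conflict}
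consists of two edges $uv,u'v'$ and two non-edges $uv',u'v$, where $u,u'\in U$.
Every solution edits a permitted pair of each conflict. Take a maximal family
of conflicts whose sets of permitted pairs are disjoint, and let $F$ be the
union of these sets. Then $|F|$ is at most $4$ times the optimum, and every
conflict has a pair in $F$.

For $v\in W$ put $S_v=\{u\in U: uv\in E\setminus F\}$ and
$T_v=\{u\in U: uv\notin E\cup F\}$. Let $f_v$ be the number of pairs of $F$ at
$v$. If $u\in S_v\cap T_{v'}$ and $u'\in T_v\cap S_{v'}$, we get a conflict
that avoids $F$. So there is a tournament on $U$ in which, for every $v$, all
arcs between $S_v$ and $T_v$ leave $S_v$. Sort $U$ by non-increasing
out-degree, and give $v$ as its neighborhood the shortest prefix $P(v)$ that
contains $S_v$. The result is a chain graph. In the completion variant
$S_v=N(v)$, so no edge is deleted.

A vertex of $T_v\cap P(v)$ precedes a vertex of $S_v$, and so has out-degree at
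least $|T_v|$. At most $f_v$ of its out-neighbors lie outside $T_v$, so it has
fewer than $f_v$ in-neighbors in $T_v$. Among any $r\geq1$ vertices of a
tournament, one has at least $(r-1)/2$ in-neighbors. Hence
$|T_v\cap P(v)|\le2f_v$. We thus edit at most $3f_v$ pairs at $v$, and at most
$3|F|$ in total.
\end{proof}

\begin{definition}[Template, barrier]
A \emph{template} on $U\subseteq V$ is a linear order of $U$ together with a
prefix $P(v)$ for every $v\in V$. A \emph{defect} is an ordered pair $(u,v)$
with $u\in U-v$ for which exactly one of $u\in P(v)$ and $uv\in E$ holds. The
template is \emph{good} if it has at most $12k$ defects and all of them are
permitted pairs. A \emph{barrier} is a vertex $z\notin U$ with $N(z)=P(z)$.
\end{definition}

For $U\subseteq V$ we compute a template $\mathcal T(U)$ as follows.
Lemma~\ref{lem:approx}, applied to the pairs between $U$ and $V\setminus U$,
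gives the order and the prefixes $P(v)$ for $v\notin U$. For $v\in U$ we put
$P(v)=U$ in the threshold problems and $P(v)=\emptyset$ in the chain problems.

\begin{lemma}\label{lem:good}
If some solution $H$ has a nested partition $(C,I)$ with $U\subseteq C$, then
$\mathcal T(U)$ is good.
\end{lemma}
\begin{proof}
Let $H$ edit $k_1$ pairs between $U$ and $V\setminus U$, and $k_2$ pairs inside
$U$. The sets $N_H(v)\cap U$ for $v\notin U$ are nested, so there are at most
$12k_1$ defects with $v\notin U$. The defects with $v\in U$ are the pairs
edited inside $U$, each counted twice. All are permitted, and
$12k_1+2k_2\le12k$.
\end{proof}

\subsection{The Irrelevant Vertex Rule}

\begin{lemma}\label{lem:irrelevant}
Given a good template with at least $50k+3$ barriers, one can find in
polynomial time a vertex $z$ such that $(G,k)$ and $(G-z,k)$ are equivalent.
\end{lemma}
\begin{proof}
Order the barriers $z_1,\dots,z_m$ so that the prefixes $N_h=N(z_h)$ satisfy
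$N_1\subseteq\dots\subseteq N_m$, and put $N_0=\emptyset$. The barriers are
pairwise non-adjacent. Let $f_h$ count the defects $(u,v)$ with $u\in N_h$, and
put $g(h)=h-2f_h$. Then $g(0)=0$, $g(m)\ge m-24k$, and $g$ rises by at most one
in each step.

For each $c\in\{1,\dots,g(m)\}$, the first index at which $g\ge c$ has value
$c$ and exceeds all earlier values. So at most $24k$ of the indices
$1,\dots,m$ fail to exceed all earlier values. Taking instead the last index at
which $g\le c$, for $0\le c<g(m)$, we see that at most $24k$ of the indices
$0,\dots,m-1$ fail to be below all later values. Since $m-2k-2>48k$, some
$\ell$ with $1\le\ell\le m-2k-2$ satisfies $g(i)<g(\ell)<g(j)$ whenever
$i<\ell<j$. It follows that
\begin{equation}\label{eq:trade}
f_j-f_i\le (j-i-2)/2\qquad\text{for all }0\le i<\ell<j\le m.
\end{equation}
We take $z=z_\ell$. If $(G,k)$ is a yes-instance, then so is $(G-z,k)$.
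Conversely, let $H$ be a solution for $G-z$. At least two barriers after
$z_\ell$ are untouched; let $z_j$ and $z_{j'}$ be the first two. Let $z_i$ be
the last untouched barrier before $z_\ell$, with $i=0$ if there is none.

We claim that $H$ has a nested partition $(C,I)$ in which $z_j\in I$ and every
vertex of $C$ has a neighbor in $I$. A vertex of $C$ with no neighbor in $I$
can always be moved to $I$. For chain graphs we choose the sides so that
$z_j\in I$ and then make these moves. For threshold graphs we take $|C|$
minimum. If $z_j$ were in $C$, then $z_{j'}\in I$ and
$N_j\subseteq N_{j'}\subseteq C$, so $z_j$ would have no neighbor in $I$. This
proves the claim. Now $N_i\subseteq N_j\subseteq C$, and hence $z_i\in I$ if
$i>0$.

Put $M=\{z_{i+1},\dots,z_{j-1}\}$ and $J=N_j\setminus N_i$. Note that $M$ is
disjoint from $N_j$. We build a graph $H'$ on $V$ from $H-M$ in two steps.
\begin{enumerate}
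\item Every $v\in I\setminus M$ with $N_i\subseteq N_{H-M}(v)\subseteq N_j$
gets the new neighborhood $N_i\cup(P(v)\cap J)$.
\item The vertices of $M$ are added to $I$, with their neighborhoods in $G$.
\end{enumerate}
All neighborhoods assigned in these steps are prefixes of the template between
$N_i$ and $N_j$. Every other vertex of $I\setminus M$ has a neighborhood
comparable with both $N_i$ and $N_j$, and hence contained in $N_i$ or
containing $N_j$. So $(C\setminus M,I\cup M)$ is a nested partition of $H'$.

No pair that meets $M$ is edited in $H'$. In $H$, all $j-i-2$ vertices of
$M-z$ were touched, so we save at least $(j-i-2)/2$ edits. Every new edit is a
defect $(u,v)$ with $u\in J$. It is therefore permitted, and there are at most
$f_j-f_i$ of them. By~\eqref{eq:trade}, $H'$ is a solution for $(G,k)$.
\end{proof}

\begin{redrule}\label{rule}
If for some vertex $y$ the template $\mathcal T(N(y))$ is good and has at least
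$50k+3$ barriers, delete the vertex given by Lemma~\ref{lem:irrelevant}. In the
threshold problems, apply the rule to $\overline G$ as well, with completion
and deletion exchanged.
\end{redrule}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply Rule~\ref{rule} exhaustively. Suppose that $n\ge126k+5$ afterwards, and
that there is a solution $H$ with nested partition $(C,I)$. One side contains
at least $62k+3$ untouched vertices. By swapping the sides or taking
complements, we may assume that this side is $I$. Among these vertices let $y$
have the largest neighborhood, and put $U=N(y)\subseteq C$. By
Lemma~\ref{lem:good}, $\mathcal T(U)$ is good. Each untouched $z\in I$ has
$z\notin U$ and $N(z)\subseteq U$, so it is a barrier unless there is a defect
$(u,z)$. This leaves at least $50k+3$ barriers, a contradiction. Hence, if more
than $126k+4$ vertices remain, we may return a trivial no-instance.
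\end{proof}

\begin{corollary}\label{cor:fas}
\BCE{} and \pname{Feedback Arc Set} in bipartite tournaments admit kernels with
at most $124k+4$ vertices.
\end{corollary}
\begin{proof}
The two problems are the same. Orient the edges from $A$ to $B$ and the
non-edges from $B$ to $A$. Then chain graphs correspond to acyclic
orientations, and edits to arc reversals. Let $U$ be either side. If
$\mathcal T(U)$ is not good, the answer is no. Otherwise the proof of
Lemma~\ref{lem:irrelevant} applies with $C=U$, as long as the other side has at
least $62k+3$ vertices.
\end{proof}

\section{Subexponential Time Algorithms}\label{sec:alg}

By Theorem~\ref{thm:kernel} we may assume that $n=O(k)$, and also that
$k\ge2$. Put $t=\lceil\sqrt{k/\log k}\rceil$, so that
$n^{O(t)}2^{O(k/t)}=2^{O(\sqrt{k\log k})}$.

\subsection{Cheap and Expensive Vertices}

Following~\cite{DDLS}, we call a vertex \emph{cheap} if it lies in few edited
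pairs, and we guess the final neighborhood of a cheap vertex. Our bound is
fewer than $t$ pairs, where theirs is $2\sqrt k$. There can then be $2k/t$
\emph{expensive} vertices, which is too many to guess by name. Instead we
predict the behavior of every vertex from a short window. We then compute a set
of at most $2k/t$ vertices that contains all wrong predictions, and spend one
bit on each.

The setting is as follows. The set $V$ is split into two sequences $\alpha$ and
$\beta$. Each vertex $v$ has a vector $y_v\colon V\to\{-1,0,1\}$ that vanishes
only at $v$. Let $m_\alpha(v)$ and $m_\beta(v)$ be the largest prefix sums of
$y_v$ along $\alpha$ and $\beta$, and put
\[
e(v)=|y_v^{-1}(1)|-\max\{m_\alpha(v),m_\beta(v)\},\qquad
R=\{v:m_\beta(v)>m_\alpha(v)\}.
\]
In the applications $e(v)$ is the number of edits at $v$, so we call $v$ cheap
if $e(v)<t$.

\begin{lemma}\label{lem:window}
Suppose that $\sum_ve(v)\le2k$. Let $A\subseteq\alpha$ and $B\subseteq\beta$ be
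such that each cheap $v\notin R$ has fewer than $t$ positive entries outside
$A$, and each cheap $v\in R$ has fewer than $t$ positive entries outside $B$.
Given $A$, $B$ and the vectors, but not $\alpha$ and $\beta$, one can list in
time $n^{O(t)}2^{2k/t}$ a family of sets that contains $R$.
\end{lemma}
\begin{proof}
Guess the \emph{window} of each sequence, that is, its first $2t$ elements in
order, or all of it if it is shorter. Define $\hat m_\alpha$, $\hat m_\beta$
and $\hat R$ as above, using only prefixes within the windows.

Let $v\in R\setminus\hat R$. Then
$m_\beta(v)>m_\alpha(v)\ge\hat m_\alpha(v)\ge\hat m_\beta(v)$. So a best prefix
$Q$ of $\beta$ is longer than $2t$ and has positive sum. In particular $v$ has
at least $t$ positive entries in $\beta$. Let $\mu$ be the number of its
negative entries in the window of $\beta$. The number $e(v)$ counts the
negative entries inside $Q$ and the positive entries outside $Q$, so
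\[
e(v)\ge\mu+\hat m_\alpha(v)\ge\mu+\hat m_\beta(v)
\ge\mu+\max\{0,\,2t-1-2\mu\}\ge t.
\]
If $v\in\hat R\setminus R$, then
$m_\alpha(v)\ge m_\beta(v)\ge\hat m_\beta(v)>\hat m_\alpha(v)$. The same
argument shows that $e(v)\ge t$ and that $v$ has at least $t$ positive entries
in $\alpha$.

Let $D$ consist of the vertices outside $\hat R$ with at least $t$ positive
entries outside $A$, and the vertices in $\hat R$ with at least $t$ positive
entries outside $B$. We have shown that $R\triangle\hat R\subseteq D$, and that
no cheap vertex lies in $R\triangle\hat R$. By the assumption on $A$ and $B$,
no cheap vertex lies in $D$ either. So $|D|\le2k/t$ for the correct windows.
For every guess that meets this bound, we output $\hat R\triangle D'$ for all
$D'\subseteq D$.
\end{proof}

\subsection{Editing to Threshold Graphs}

Suppose that $(G,k)$ is a yes-instance. Among the solutions with fewest edits,
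let $H$ have fewest edges. Fix a \emph{peeling sequence} of $H$. This is an
order of $V$ in which each vertex is labeled \emph{universal} or
\emph{isolated}, and is accordingly adjacent to all or none of the later
vertices. We label the last vertex isolated. A \emph{run} is a maximal segment
with a single label. Let $\pi$ list the universal vertices in peeling order,
followed by the isolated vertices in reverse peeling order. For $P\subseteq V$
let $K(P)$ be the set of vertices that have an $H$-neighbor outside $P$.

\begin{lemma}\label{lem:K}
Given $P\subseteq V$, one can list in time $n^{O(t)}2^{2k/t}$ a family of sets
that contains $K(P)$ whenever $P$ is a prefix of $\pi$.
\end{lemma}
\begin{proof}
Every neighborhood $N_H(v)$ has the form $Q-v$ for a prefix $Q$ of $\pi$.
Conversely, replacing $N_H(v)$ by any such set gives a threshold graph. To see
this, remove $v$ from the peeling sequence. If $Q-v$ consists of the first $j$
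universal vertices, reinsert $v$ as isolated just after the $j$th of them.
Otherwise $Q-v$ consists of all remaining vertices except the first $j$
isolated ones, and we reinsert $v$ as universal just after the $j$th of those.
(For $j=0$, insert $v$ at the start.) By the choice of $H$, the set $N_H(v)$ is
therefore closest to $N(v)$ among the sets $Q-v$, and strictly closer than each
such set that it properly contains.

Let $\alpha$ be $P$ in reverse $\pi$-order, and let $\beta$ be the rest of
$\pi$. For $u\ne v$ put $y_v(u)=1$ if $u\in N(v)\triangle P$, and $y_v(u)=-1$
otherwise. The prefixes of $\pi$ are the sets $P\triangle Q'$ with $Q'$ a
prefix of $\alpha$ or $\beta$. Giving $v$ the neighborhood
$(P\triangle Q')-v$ takes $|y_v^{-1}(1)|-\sum_{u\in Q'}y_v(u)$ edits. By the
previous paragraph, $e(v)$ is the number of edits at $v$, and $R=K(P)$. A
vertex outside $R$ has at most $e(v)$ positive entries in $\beta$, and a vertex
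in $R$ has at most $e(v)$ in $\alpha$. So Lemma~\ref{lem:window} applies with
$A=P$ and $B=V\setminus P$.
\end{proof}

A \emph{boundary} is a suffix of the peeling sequence that is empty or starts
where a run starts. A run $X$ has two boundaries: the suffix $S$ that starts
with $X$, and $S'=S\setminus X$.

\begin{lemma}\label{lem:boundaries}
In time $n^{O(t)}2^{O(k/t)}$ one can list a family $\mathcal S$ of sets that
contains all boundaries.
\end{lemma}
\begin{proof}
Let $X$ be a run that contains a cheap vertex $u$. Let $C$ and $I$ be the sets
of universal and of isolated vertices before $X$.

Suppose that $X$ is isolated. Put $P=N_H(u)=C$. The vertices of $I\cup X$ have
all their neighbors in $P$. Each vertex of $S'$ has a neighbor in $S'$, because
a nonempty $S'$ starts with a universal vertex that is not last. So
$S'=K(P)\setminus P$. If $P=\emptyset$, then $S=V$. Otherwise the last vertex
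$p$ of $P$ in $\pi$ is peeled just before $X$. It is adjacent to all of $S$ and
to none of $I$, so $S=K(P-p)\setminus P$.

Suppose that $X$ is universal. Put $P=N_H(u)\cup\{u\}=V\setminus I$. The
vertices with a neighbor in $I$ are those of $C$, so $S=P\setminus K(P)$. The
last vertex $p$ of $P$ in $\pi$ is peeled just after $X$. So
$K(P-p)=C\cup X$ and $S'=P\setminus K(P-p)$.

In both cases $P$ and $P-p$ are prefixes of $\pi$, and
$|P\triangle N(u)|\le t$. We try all $u$, $P$ and $p$, and apply
Lemma~\ref{lem:K}. After adding $V$ and $\emptyset$, we have a family
$\mathcal S_0$ that contains both boundaries of every run with a cheap vertex.
Any other boundary lies inside a maximal stretch of runs without cheap
vertices. Such a stretch has at most $2k/t$ vertices, and the boundaries at its
two ends are in $\mathcal S_0$. So we let $\mathcal S$ consist of all $S$ with
$S_2\subseteq S\subseteq S_1$ for some $S_1,S_2\in\mathcal S_0$ with
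$|S_1\setminus S_2|\le2k/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edit} for \TE{}]
Form a digraph on $\mathcal S$ with an arc from $S$ to $S'$ whenever
$S'\subsetneq S$. Count the edges of $G[S]$ that meet $S\setminus S'$, and the
non-edges of $G[S]$ that meet $S\setminus S'$. The length of the arc is the
smaller count. It is the cost of making all of $S\setminus S'$ isolated, or all
of it universal, within $S$. So every path from $V$ to $\emptyset$ yields a
threshold graph, with as many edits as the length of the path. In a
yes-instance the boundaries of $H$ form such a path of length at most $k$. A
shortest path computation decides the instance in time
$2^{O(\sqrt{k\log k})}$.
\end{proof}

\subsection{Completion and Deletion}

When edges can only be added, we count the states of a dynamic program
directly. This is in the spirit of the $2^{O(\sqrt k)}$ algorithms for
\pname{Feedback Arc Set} in tournaments~\cite{Feige,KS}, and especially of the
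counting of small cuts by Fomin and Pilipczuk~\cite{FP}.

\begin{definition}[State]
A \emph{state} is a pair $(C,I)$ with $C=N(I)$ and
$I=\{v\notin C:N(v)\subseteq C\}$. Its \emph{missing pairs} are the non-edges
$uv$ with $u\in C$ and $v\notin I$.
\end{definition}

\begin{lemma}\label{lem:states}
There are $2^{O(\sqrt k)}\poly(n)$ states with at most $k$ missing pairs.
\end{lemma}
\begin{proof}
Fix one such state $(C_0,I_0)$. It suffices to count the states $(C,I)$ with
$|C|=|C_0|$ and $|I|=|I_0|$. Put $X=I\setminus I_0$, $Y=C_0\setminus C$ and
$z=\min\{|X|,|Y|\}$. Distinct vertices $u\in X$ and $v\in Y$ are non-adjacent,
since $N(u)\subseteq C$, and so they form a missing pair of $(C_0,I_0)$. Hence
$X\cup Y\subseteq D_z$, where $D_z$ is the set of vertices that lie in at least
$z-1$ missing pairs of $(C_0,I_0)$. Moreover,
\[
C\setminus C_0=N(X)\setminus C_0\qquad\text{and}\qquad
I_0\setminus I=N(Y)\cap I_0.
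\]
The first identity holds because $C=N(I)$ and $N(I_0)=C_0$. For the second,
note that a vertex is outside $I$ exactly when it has a neighbor outside $C$
(each vertex of $C$ has one in $I$), and that all neighbors of $I_0$ lie in
$C_0$.

If $|Y|=z$, then $|C\setminus C_0|=z$. So $C$ is determined by $Y$ and at most
$z$ vertices of $X$. If $|X|=z$, then $|I_0\setminus I|=z$. So $I$ is
determined by $X$ and at most $z$ vertices of $Y$. Each of $C$ and $I$
determines the other. A state is thus described by $z$, one bit, and two
subsets of $D_z$ of size at most $z$.

For $z\le1$ there are at most $n+1$ such subsets. For $z\ge2$ we have
$|D_z|\le2k/(z-1)\le4k/z$. The number of subsets is then at most
$2^{2\sqrt k}$ if $z\ge2\sqrt k$, and at most $(4ek/z^2)^z=2^{O(\sqrt k)}$
otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Consider \TC{}. We start from the state with $C=\emptyset$. From $(C,I)$ we may
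choose any $v\notin C\cup I$ and move to the state $(C',I')$ with
$C'=C\cup N(v)$; here $I'\supseteq I\cup\{v\}$. The cost of the move is the
number of non-edges of $G-(C\cup I)$ that meet $C'\setminus C$. Adding these
pairs lets us peel $C'\setminus C$ as universal vertices, and then
$I'\setminus I$ as isolated vertices. So a sequence of moves that ends with
$C\cup I=V$ yields a threshold supergraph, and its cost is the number of added
edges.

Conversely, let $H$ be a solution with nested partition $(C_H,I_H)$. Go through
$I_H$ in order of increasing $H$-neighborhood, and choose each vertex that is
not yet in $I$. This is possible because $C\subseteq C_H$ throughout. When $v$
is chosen, each pair paid for has one end in $N(v)\subseteq N_H(v)$. Its other
end is in $C_H$, or is a vertex of $I_H$ whose $H$-neighborhood contains
$N_H(v)$. So the pair is an edge of $H$. Afterwards only vertices of the clique
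$C_H$ remain outside $C\cup I$, and we finish with arbitrary moves. No pair is
paid for twice, so the total cost is at most $k$.

Every missing pair of a state has been paid for on the way to that state.
Dijkstra's algorithm, stopped at cost $k$, therefore visits only states counted
in Lemma~\ref{lem:states}. This solves \TC{}, and by complementation \TD{}.

For \CC{}, discard the isolated vertices and reject if $G$ is not bipartite.
Any two components must be joined by an added edge, since a chain graph has no
induced $2K_2$. So in a yes-instance there are $O(\sqrt k)$ components, and
$2^{O(\sqrt k)}$ bipartitions. We solve each by Lemma~\ref{lem:sides} and the
algorithm for \TC{}.
\end{proof}

\subsection{Editing to Chain Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:edit} for \CE{} and \CD{}]
Among the solutions $H$ with fewest edits and their nested partitions $(C,I)$,
choose one with $|C|$ minimum. It suffices to list $2^{O(\sqrt{k\log k})}$
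candidates for $C$. For each candidate we delete the edges inside the two
sides, reduce the budget accordingly, and use Lemma~\ref{lem:sides} with the
algorithm for \TE{} or \TD{}.

Let $\alpha$ and $\beta$ list $C$ and $I$ by non-increasing degree in $H$. Each
neighborhood in $H$ is a prefix of $\alpha$ or $\beta$. Any vertex $v$ can be
placed in $I$ with neighborhood $Q-v$ for any prefix $Q$ of $\alpha$, or in $C$
with neighborhood $Q-v$ for any prefix $Q$ of $\beta$. The result is again a
chain graph. By our choice of $H$ and $C$, every vertex uses a best permitted
option. It lies in $C$ exactly when its best option on $\beta$ is strictly
better than its best option on $\alpha$.

For editing, put $y_v(u)=1$ if $uv\in E$, and $y_v(u)=-1$ for all other
$u\ne v$. Then $e(v)$ is the number of edits at $v$, and $R=C$. Let $A$ be the
union of the sets $N_H(v)$ over cheap $v\in I$, and let $B$ be their union over
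cheap $v\in C$. These sets satisfy the assumption of Lemma~\ref{lem:window}.
Since neighborhoods are nested, each of $A$ and $B$ is empty or equals $N_H(v)$
for a single cheap $v$. There are thus $n^{O(t)}$ choices for them, and the
lemma lists the candidates.

For deletion, let $d_\alpha(v)$ be the largest size of a set $Q-v\subseteq
N(v)$ with $Q$ a prefix of $\alpha$, and define $d_\beta(v)$ likewise. Then
$v\in C$ exactly when $d_\beta(v)>d_\alpha(v)$. Guess the first $t+1$ elements
of both sequences. This determines $\min\{t,d_\alpha(v)\}$ and
$\min\{t,d_\beta(v)\}$, and hence the side of $v$ unless both equal $t$. In
that case $v$ has $t$ neighbors on each side and loses at least $t$ edges. For
the correct guess there are at most $2k/t$ such vertices, and we try both sides
for each.
\end{proof}

\section{Conclusion}

We reduced the kernels for modification to threshold and chain graphs from
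quadratically to linearly many vertices. We also lowered the exponent from
$\sqrt k\log k$ to $\sqrt{k\log k}$ for all six problems, and to $\sqrt k$ for
three of them.

We have not obtained exponent $O(\sqrt k)$ for the two editing problems, nor
ruled it out. Theorem~\ref{thm:hard} shows that it would bring the new bound
for 3-CNF formulas to formulas of every width. It remains open whether, in the
other direction, those satisfiability algorithms give exponent
$o(\sqrt{k\log k})$ for \TE{}. For \CD{} we know of no such obstacle. With
prescribed sides it is solvable in time $2^{O(\sqrt k)}+\poly(n)$, by
Lemma~\ref{lem:sides} and Theorem~\ref{thm:comp}, so only the search for the
bipartition is slower.

\end{document}
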